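\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\title[Quasi-finite modules over extended affine Lie algebras]{A short proof of the classification of quasi-finite modules over affine and extended affine Lie algebras}
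\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study irreducible quasi-finite modules with non-trivial core action over toroidal Lie algebras and over extended affine Lie algebras whose centerless core is an untwisted multiloop algebra. Pal proved that in nullity $2$ every such module is either integrable of level zero or of highest weight type, and described its highest weight space. We give a short proof of this theorem, using only $\mathfrak{sl}_2$-theory, the PBW theorem and the separation of a convex set from a point. The proof of the dichotomy does not depend on the nullity. It therefore also recovers the classification over affine Kac--Moody algebras, and it shows that the restricted generalized highest weight modules found by Pal in higher nullity are of highest weight type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

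Let $\fg$ be a finite-dimensional simple complex Lie algebra and let $A=\CC[t_0^{\pm1},\ldots,t_n^{\pm1}]$. Adjoining central elements and derivations to $\fg\otimes A$ produces $\ZZ^{n+1}$-graded Lie algebras of the form
\[
E=(\fg\otimes A)\oplus\cC\oplus\cD .
\]
Among them are the untwisted affine Kac--Moody algebras (for $n=0$), the toroidal Lie algebras, and the untwisted \emph{fgc} extended affine Lie algebras (EALAs) of nullity $n+1$. The ideal $E_c=(\fg\otimes A)\oplus\cC$ is called the \emph{core}. An $E$-module is \emph{quasi-finite} if the degree derivations split it into finite-dimensional weight spaces.

Irreducible integrable modules were classified by Chari and Chari--Pressley \cite{C,CP} in the affine case and by Eswara Rao \cite{E} in the toroidal case. Pal \cite{P1} replaced integrability by quasi-finiteness. His main theorem \cite[Theorem 11.3]{P1} says that in nullity $2$ an irreducible quasi-finite module with non-trivial core action is either integrable of level zero or of highest weight type, and it describes the highest weight space in each case. He also settled nullity $1$ \cite[Theorem 11.1]{P1}, where the modules occur in the preprint \cite{DG} as well. In nullity greater than $2$ he showed that the module is integrable of level zero or a restricted generalized highest weight (GHW) module \cite[Theorem 11.5]{P1}.

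The long part of Pal's proof is the passage from GHW modules to highest weight type modules. It adapts the case analysis of supports in $\ZZ^2$ used for higher rank Virasoro algebras \cite{LZ}, and then excludes a boundary line of irrational slope by two linear independence computations. It also relies on a lemma of Mathieu \cite{M} and on the theory of central operators from \cite{E}. The related classifications in \cite{P2,Mu} likewise pass through GHW modules.

In this paper we avoid that passage altogether. We obtain the following.
\begin{itemize}
\item A short, self-contained proof of Pal's classification in nullity $2$ (Theorem \ref{T:two}).
\item By the same argument, the dichotomy between level zero integrable modules and highest weight type modules in \emph{every} nullity (Theorem \ref{T:main}). To our knowledge this is new in nullity greater than $2$.
\item As consequences, Pal's theorems in nullity $1$ and in higher nullity (Theorems \ref{T:one} and \ref{T:ghw}, and Remark \ref{R:ghw}).
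\end{itemize}

The idea is to study the region where the weight spaces are small, rather than the region where they vanish. A dimension count and convexity give a non-zero real linear form $\ell$ such that the dimensions of the weight spaces are bounded on every half-space $\ell\geqslant a$. If such a half-space contains a long enough segment in the direction $k$, centered at a weight, then $\mathfrak{sl}_2$-theory shows that the module is integrable of level zero in the direction $k$. If $\ell$ is irrational, or is unbounded above on the weights, these directions generate the whole lattice. Otherwise the module is of highest weight type.

Several ingredients have earlier sources. The dimension count in Proposition \ref{P:half} is a standard device, used in \cite{LZ} and \cite[Proposition 9.9]{P1}. Convexity was applied to supports of modules over Witt algebras by Mazorchuk--Zhao \cite{MZ}. Lemma \ref{L:segment} is a local version of the fact that uniformly bounded affine modules are integrable of level zero (see \cite{BL} and \cite[Lemma 8.3]{P1}), and Weyl group translations are used throughout \cite{C,E}. Proposition \ref{P:center} extends \cite[Proposition 4.13]{E}; our proof uses the leading term of an identity of Garland's type \cite{G}, and ends with a nilpotency argument like those in \cite{P2,Mu}. The quotient by a central operator in Proposition \ref{P:top} comes from \cite{E}. None of these results is assumed. The only classification we quote is that of \cite{C,CP}, which serves to identify the integrable modules in nullity $1$.

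\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{S:alg} introduces the Lie algebras and their triangular decompositions. Section \ref{S:half} constructs the linear form $\ell$, and Section \ref{S:dich} proves the dichotomy. Section \ref{S:top} determines the highest weight spaces. The main theorems are collected in Section \ref{S:main}.

\smallskip
\noindent\textbf{Notations.} The ground field is $\CC$. We fix $n\geqslant0$ and write $\Lambda=\ZZ^{n+1}$, with standard basis $\epsilon_0,\ldots,\epsilon_n$ and standard pairing $u\cdot k$. The non-negative integers are denoted by $\ZZ_+$. The enveloping algebra of $L$ is $U(L)$, and $U_i(L)$ is the $i$-th term of its PBW filtration. Numbered references to \cite{P1} follow the arXiv version.

\section{Fgc EALAs and their triangular decompositions}\label{S:alg}

This section fixes the class of Lie algebras and defines modules of highest weight type.

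\subsection{The Lie algebras}
Write $\fg=\fn^-\oplus\fh\oplus\fn^+$, and normalize the invariant form so that the highest root $\theta$ has $(\theta|\theta)=2$. Let $e,h,f$ be an $\mathfrak{sl}_2$-triple for $\theta$, so that $(e|f)=1$ and $(h|h)=2$. For $x\in\fg$, $k\in\Lambda$ and $u,b\in\CC^{n+1}$, put
\[
x(k)=x\otimes t^k,\qquad \fg(k)=\fg\otimes t^k,\qquad d(u)=\sum_i u_id_i,\qquad K(b)=\sum_i b_iK_i,
\]
where $d_i=t_i\,\partial/\partial t_i$. Let $D=\Span\{d_0,\ldots,d_n\}$, and let $\mathcal S$ be the Lie algebra of derivations of $A$ spanned by the $t^kd(u)$ with $u\cdot k=0$. Let $\mathcal Z$ be the space with basis $\{t^kK_i\}$, taken modulo the relations $t^kK(k)=0$.

Throughout, $E=(\fg\otimes A)\oplus\cC\oplus\cD=\bigoplus_{k\in\Lambda}E_k$ is a graded Lie algebra in which $\cC$ is a graded quotient of $\mathcal Z$, $\cD$ is a graded subalgebra of $\mathcal S$ containing $D$, and
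\begin{align}
[x(k),y(l)]&=[x,y](k+l)+(x|y)\,t^{k+l}K(k),\qquad [\cC,E_c]=0,\label{E:b1}\\
[t^kd(u),x(l)]&=(u\cdot l)\,x(k+l),\label{E:b2}\\
[t^kd(u),t^lK(b)]&=(u\cdot l)\,t^{k+l}K(b)+(u\cdot b)\,t^{k+l}K(k),\label{E:b3}\\
[\partial,\partial']&=[\partial,\partial']_{\mathcal S}+\phi(\partial,\partial')\qquad(\partial,\partial'\in\cD).\label{E:b4}
\end{align}
Here $\phi$ takes values in $\cC$ and satisfies $\phi(D,\cD)=0$ and $\phi(\cD_k,\cD_{-k})=0$. Both $\cC$ and $E_c$ are ideals, the $K_i$ are central, and $\fg\otimes A$ generates $E_c$. We call $n+1$ the \emph{nullity}.

\begin{rmk}
This class contains all the algebras in the main theorems of \cite{P1}. The toroidal Lie algebra has $\cC=\mathcal Z$, $\cD=D$ and $\phi=0$. An untwisted fgc EALA is given there by Neher's construction \cite{N} with $\cD_0=D$. In that case $\cC$ is the graded dual of $\cD$, and $t^kK(b)$ is the functional $t^{-k}d(u)\mapsto u\cdot b$ on $\cD_{-k}$. Neher's cocycle $\phi$ is graded, satisfies $\phi(D,\cD)=0$, and $\phi(\partial,\partial')(\partial'')$ is invariant under cyclic permutations. Taking $\partial''\in D$ gives $\phi(\cD_k,\cD_{-k})=0$.
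\end{rmk}

The form of the relations is preserved by a change of basis of $\Lambda$. Such a change is called a twist by $B\in GL(n+1,\ZZ)$ in \cite{P1}.

\subsection{Highest weight type modules}\label{SS:hw}
A module over a subalgebra of $E$ containing $D$ is \emph{quasi-finite} if it is a direct sum of finite-dimensional $D$-weight spaces. It is \emph{uniformly bounded} if moreover their dimensions are bounded.

A homomorphism $\ell:\Lambda\to\ZZ$ determines a decomposition $E=\fN_\ell^-\oplus\fH_\ell\oplus\fN_\ell^+$, where
\[
\fH_\ell=\bigoplus_{\ell(k)=0}\big(\fh(k)\oplus\cC_k\oplus\cD_k\big),\qquad
\fN_\ell^\pm=\bigoplus_{\ell(k)=0}\fn^\pm(k)\ \oplus\bigoplus_{\pm\ell(k)>0}E_k .
\]
Let $d_\ell\in D$ be the element acting on $E_k$ by $\ell(k)$. Then $\fa_\ell=\fh+\CC d_\ell$ is central in $\fH_\ell$, so it acts by scalars on any irreducible quasi-finite $\fH_\ell$-module $T$. Extend $T$ by $\fN_\ell^+T=0$ and induce to $E$. In the induced module $T$ is a full eigenspace of $\fa_\ell$. Hence there is a unique irreducible quotient, which we denote by $V(\ell,T)$.

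\begin{dfn}
A module $V(\ell,T)$ with $\ell$ surjective is said to be of \emph{highest weight type}.
\end{dfn}

Now let $n=1$ and let $\ell$ be surjective. After a twist we have $\ell(k)=k_0$. Then $\fH_\ell=\fH'\oplus\CC d_1$, where $\fH'$ is spanned by $K_1$, the spaces $\fh\otimes t_1^j$, the elements $t_1^jK_0$, and those $t_1^jd_0$ that lie in $\cD$. (These algebras are called $E_0$ and $E_0'$ in \cite{P1}.) Let $\psi\in(\fH')^*$ vanish on $K_1$ and on $[\fH',\fH']$, and let $a\in\CC$. Then $\fH_\ell$ acts on $\CC[t_1^{\pm1}]$ by
\[
x\cdot t_1^s=\psi(x)\,t_1^{j+s}\quad(x\in\fH'\text{ of degree }j\epsilon_1),\qquad d_1\cdot t_1^s=(a+s)\,t_1^s .
\]
Let $A_{\psi,a}$ be the submodule generated by $1$. When it is irreducible, we write $V(\psi,a)^B$ for $V(\ell,A_{\psi,a})$, where $B\in GL(2,\ZZ)$ records the twist.

\section{Bounding the weight spaces on a half-space}\label{S:half}

In Sections \ref{S:half}--\ref{S:top}, $V$ denotes an irreducible quasi-finite $E$-module with $E_cV\neq0$. The aim of this section is Proposition \ref{P:half}.

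\subsection{Elementary facts}
The $D$-weights of $V$ lie in one coset of $\Lambda$. Choosing a base point, we write $V=\bigoplus_{r\in\Lambda}V_r$ and $\supp V=\{r\mid V_r\neq0\}$. Let $V_r^m$ be the $m$-eigenspace of $h$ in $V_r$. We shall use the following facts.

\begin{enumerate}
\item[(F1)] Each $V_r$ is a finite-dimensional $\fg$-module. Thus $V_r=\bigoplus_{m\in\ZZ}V_r^m$, $\dim V_r^m=\dim V_r^{-m}$, and $V_r^m=0$ for $|m|\geqslant\dim V_r$. Only finitely many $\fh$-weights occur in a family of $V_r$'s of bounded dimension.
\item[(F2)] By Schur's lemma $K(k)$ acts by a scalar $c(k)$, which is additive in $k$.
\item[(F3)] No non-zero vector is killed by $\fg\otimes A$, because the $E_c$-invariants form a proper submodule. Also $hV\neq0$, because the ideal generated by $h$ contains $\fg\otimes A$.
\item[(F4)] If a power of $e(k)$ kills a non-zero vector, then $e(k)$ is locally nilpotent on $V$. Indeed $\ad e(k)$ is nilpotent on $E$, so the vectors killed by a power of $e(k)$ form a submodule. The same holds for $f(k)$.
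\end{enumerate}

We say that $V$ has \emph{level zero} if $c=0$. It is \emph{integrable} if $x(k)$ is locally nilpotent on $V$ for every root vector $x\in\fg$ and every $k\in\Lambda$.

\subsection{A semigroup of directions}
For $v\in V$ put $S(v)=\{k\in\Lambda\mid\fg(k)v=0\}$.

\begin{lmma}\label{L:S}
If $k,l\in S(v)$, then $k+l\in S(v)$ and $t^{k+l}K(k)v=0$.
\end{lmma}

\begin{proof}
We have $\fg=[\fg,\fg]$, and \eqref{E:b1} gives
\[
2[x,y](k+l)=[x(k),y(l)]-[y(k),x(l)],\qquad 2t^{k+l}K(k)=[h(k),h(l)].\qedhere
\]
\end{proof}

Let $P$ be the set of $k\in\Lambda$ for which some non-zero $v\in V$ satisfies
\begin{equation}\label{E:P}
\text{for each }b\in\Lambda,\quad b+jk\in S(v)\ \text{ for all sufficiently large integers }j .
\end{equation}

\begin{lmma}\label{L:P}
If $k\in P$, then every $v\in V$ satisfies \eqref{E:P}. The set $P$ is closed under addition and does not contain $0$.
\end{lmma}

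\begin{proof}
The vectors satisfying \eqref{E:P} form a subspace; we show that it is a submodule. Let $v$ be such a vector. For large $i$ the set $S(v)$ contains $ik,\ ik+\epsilon_0,\ldots,ik+\epsilon_n$, and these elements span $\CC^{n+1}$. Fix such an $i$, let $a$ be one of these elements, and let $b\in\Lambda$. For large $j$ we have $b-a+jk\in S(v)$, so $t^{b+jk}K(a)v=0$ by Lemma \ref{L:S}. Hence $(E_c)_{b+jk}v=0$ for large $j$. For $y\in E_l$ it follows that
\[
(E_c)_{b+jk}\,yv\subseteq y\,(E_c)_{b+jk}v+(E_c)_{b+l+jk}v=0
\]
for large $j$. Irreducibility now gives the first assertion.

If $k,l\in P$ and $v\in V$, then $b+j(k+l)=(b+jk)+jl\in S(v)$ for large $j$, so $k+l\in P$. Finally, \eqref{E:P} with $k=0$ says that $S(v)=\Lambda$, which forces $v=0$ by (F3).
\end{proof}

\begin{ppsn}\label{P:half}
\
\begin{enumerate}
\item For each $s\in\Lambda$ there is a constant $C_s$ such that $\dim V_r\leqslant C_s$ whenever $s-r\notin P$.
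\item There is a non-zero homomorphism $\ell:\Lambda\to\RR$ such that, for every $a\in\RR$, $\dim V_r$ is bounded on the half-space $\{r\mid\ell(r)\geqslant a\}$.
\end{enumerate}
\end{ppsn}

\begin{proof}
(1) Put $I=\{0,\pm\epsilon_0,\ldots,\pm\epsilon_n\}$ and $C_s=\dim\fg\cdot\sum_{b\in I}\dim V_{s+b}$. Suppose that $\dim V_r>C_s$, and let $k=s-r$. The action map
\[
V_r\longrightarrow\bigoplus_{b\in I}\operatorname{Hom}\big(\fg(k+b),V_{s+b}\big)
\]
has a non-zero vector $v$ in its kernel, and then $k+I\subseteq S(v)$. Any $b\in\Lambda$ is a sum of exactly $j$ elements of $I$ once $j$ is large. So $b+jk\in S(v)$ by Lemma \ref{L:S}, and $k\in P$.

(2) The convex hull of $P$ in $\RR^{n+1}$ does not contain $0$. Otherwise, since $P$ consists of lattice points, $0$ would be a convex combination of elements of $P$ with rational coefficients. Clearing denominators would give $0\in P$, contrary to Lemma \ref{L:P}. Hence some non-zero real linear form $\ell$ is non-negative on $P$. (If $P$ is empty, take any non-zero form.) Given $a$, choose $s$ with $\ell(s)<a$. If $\ell(r)\geqslant a$, then $\ell(s-r)<0$, so $s-r\notin P$ and $\dim V_r\leqslant C_s$.
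\end{proof}

\section{Translations and the dichotomy}\label{S:dich}

In this section we show that $V$ is integrable of level zero unless $\ell$ is rational and bounded above on $\supp V$. The argument concerns the set
\[
N=\big\{k\in\Lambda\ \big|\ c(k)=0\ \text{ and }\ \dim V^m_{r+mk}=\dim V_r^m\ \text{ for all }r\in\Lambda,\ m\in\ZZ\big\},
\]
which is visibly a subgroup of $\Lambda$.

Recall that an $\mathfrak{sl}_2$-weight module on which both root vectors are locally nilpotent is a direct sum of finite-dimensional modules \cite[Proposition 3.6]{K}. We apply this to the triples $e(k),\ h+K(k),\ f(-k)$. The middle element acts on $V_r^m$ by $m+c(k)$.

\begin{lmma}\label{L:segment}
An element $k\in\Lambda$ lies in $N$ in each of the following cases.
\begin{enumerate}
\item $c(k)=0$, and $e(k)$ and $f(-k)$ are locally nilpotent on $V$.
\item There are $r\in\supp V$ and an integer $M\geqslant1$ with $\dim V_{r+jk}\leqslant M$ for all $|j|\leqslant2M^2$.
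\end{enumerate}
\end{lmma}

\begin{proof}
(1) The space $\bigoplus_jV_{r+jk}^{m+2j}$ is a module for the triple, and its weight spaces are the displayed summands. Comparing the weights $m$ and $-m$, and then using (F1), we get
\[
\dim V_r^m=\dim V_{r-mk}^{-m}=\dim V_{r-mk}^m
\]
for all $r$ and $m$. Thus $k\in N$.

(2) Choose $0\neq v\in V_r^m$ for some $m$; then $|m|<M$ by (F1). Let $l$ be either $k$ or $2Mk$. By hypothesis $\dim V_{r\pm Ml}\leqslant M$, so (F1) gives
\[
e(l)^Mv\in V_{r+Ml}^{m+2M}=0,\qquad f(-l)^Mv\in V_{r-Ml}^{m-2M}=0 .
\]
By (F4), both $e(l)$ and $f(-l)$ are locally nilpotent on $V$. In a sum of finite-dimensional $\mathfrak{sl}_2$-modules, a non-zero weight vector killed by the $M$-th powers of both root vectors has an integer weight of absolute value less than $M$. Hence $c(l)\in\ZZ$ and $|m+c(l)|<M$, so that $|c(l)|<2M$. Taking $l=k$ gives $c(k)\in\ZZ$, and taking $l=2Mk$ gives $|c(k)|<1$. Therefore $c(k)=0$, and (1) applies.
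\end{proof}

\begin{ppsn}\label{P:dich}
\
\begin{enumerate}
\item If $N=\Lambda$, then $V$ is uniformly bounded and integrable of level zero. Moreover $P$ is empty, and no non-zero linear form is bounded above on $\supp V$.
\item If $N\neq\Lambda$, then $V$ is not integrable of level zero. Moreover there is a surjective homomorphism $\ell:\Lambda\to\ZZ$ which is bounded above on $\supp V$, and such that $\dim V_r$ is bounded on every half-space $\ell(r)\geqslant a$.
\end{enumerate}
\end{ppsn}

\begin{proof}
Take $\ell$ as in Proposition \ref{P:half}, and choose the base point so that $0\in\supp V$. Let $M$ be an integer bounding $\dim V_r$ on the half-space $\ell(r)\geqslant-1$.

(1) By the definition of $N$, the level is zero. If $V_r^m\neq0$ and $m\neq0$, then $V^m_{r+mk}\neq0$ for every $k$. Choosing $k$ with $\ell(r+mk)\geqslant-1$, we get $|m|<M$. So $h$ has a largest eigenvalue $m$ on $V$, and $m>0$ by (F1) and (F3). Take $0\neq v\in V_r^m$. Then $r+m\Lambda\subseteq\supp V$, so no non-zero linear form is bounded above on $\supp V$. Since $e(-k)v=0$, we also have
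\[
e(-k)f(k)v=mv\neq0\qquad\text{for all }k\in\Lambda .
\]
Thus $S(v)$ is empty, and so is $P$ by Lemma \ref{L:P}. By Proposition \ref{P:half}(1), $V$ is uniformly bounded. It therefore has finitely many $\fh$-weights, and so it is integrable.

(2) The first assertion follows from Lemma \ref{L:segment}(1). By Lemma \ref{L:segment}(2),
\begin{equation}\label{E:key}
k\in N\quad\text{whenever}\quad 2M^2|\ell(k)|\leqslant1+\ell(r)\ \text{ for some }r\in\supp V .
\end{equation}
If $\ell$ were unbounded above on $\supp V$, this would give $N=\Lambda$. So $\ell$ is bounded above there.

Suppose that $\ell(\Lambda)$ is not discrete, and choose $l\in\Lambda$ with $0<\ell(l)\leqslant1/(2M^2)$. For any $k\in\Lambda$ there is an integer $j$ with $|\ell(k-jl)|\leqslant\ell(l)$. By \eqref{E:key} with $r=0$, both $l$ and $k-jl$ lie in $N$, and hence so does $k$. This again contradicts $N\neq\Lambda$. So $\ell(\Lambda)$ is infinite cyclic, and a positive multiple of $\ell$ maps $\Lambda$ onto $\ZZ$.
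\end{proof}

\section{Highest weight spaces}\label{S:top}

This section treats the two cases of Proposition \ref{P:dich} together. Let $\ell:\Lambda\to\ZZ$ be a homomorphism which attains a maximum $p$ on $\supp V$, and such that
\[
X=\bigoplus_{\ell(r)=p}V_r
\]
is uniformly bounded. In the first case we may take $\ell=0$, and in the second the form found there. By (F1), $X$ has finitely many $\fh$-weights. Let $\lambda$ be maximal among them for the usual partial order, and let $T$ be the $\lambda$-weight space of $X$.

\subsection{Arbitrary nullity}

\begin{ppsn}\label{P:hw}
The weight $\lambda$ is dominant integral, and $T=\{v\in V\mid\fN_\ell^+v=0\}$. The $\fH_\ell$-module $T$ is irreducible and uniformly bounded, and $V\cong V(\ell,T)$.
\end{ppsn}

\begin{proof}
The choice of $p$ and $\lambda$ gives $\fN_\ell^+T=0$, so $\lambda$ is dominant integral. Being an eigenspace of $\fa_\ell$, the space $T$ is stable under $\fH_\ell$. It is uniformly bounded because $X$ is.

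Let $T'$ be any non-zero $\fH_\ell$-submodule of $V$ which is killed by $\fN_\ell^+$ and lies in one eigenspace of $\fa_\ell$. By the PBW theorem, $V=U(\fN_\ell^-)T'$. A non-constant monomial in root vectors of $\fN_\ell^-$ either lowers the value of $\ell$, or preserves it and lowers the $\fh$-weight. The maximality of $p$ and $\lambda$ therefore forces $T'=T$. This proves the remaining assertions.
\end{proof}

\begin{ppsn}\label{P:center}
Put $\Gamma=\ker\ell$ and $\cC'=\Span\{t^kK(b)\mid k,b\in\Gamma\}$. Then $\cC'T=0$.
\end{ppsn}

\begin{proof}
Consider the subalgebras
\[
\ft=\cC'+\Span\{h(k)\mid k\in\Gamma\},\qquad \fs=\ft+\Span\{e(k),f(k)\mid k\in\Gamma\}.
\]
Let $J$ be the left ideal of $U(\fs)$ generated by the $e(k)$, so that $JT=0$. Since $X$ has finitely many $\fh$-weights, there is $q\geqslant1$ such that $F=f(k_1)\cdots f(k_q)$ kills $T$ for all $k_1,\ldots,k_q\in\Gamma$.

\smallskip
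\noindent\textbf{Claim.} For some $u\in U_{q-1}(\ft)$, the element $Q=q!\,h(k_1)\cdots h(k_q)+u$ kills $T$.

Both $e$ and $F$ kill $T$, hence so does $(\ad e)^qF$. Expand this by the Leibniz rule. The terms in which each factor is differentiated once add up to $q!\,h(k_1)\cdots h(k_q)$. Every other term is a multiple of a product of $q$ elements of $\fs$, of total $\ad h$-weight zero, one of which is some $e(k_i)$. Moving that factor to the right end shows that the term is congruent modulo $J$ to an element of $U_{q-1}(\fs)$ of weight zero. Write this element in a PBW basis with the $e(k)$ placed last. The monomials containing some $e(k)$ lie in $J$. The others have weight zero, so they contain no $f(k)$ and lie in $U_{q-1}(\ft)$. This proves the claim.

\smallskip
The annihilator of $T$ in $U(\ft)$ is a two-sided ideal, so it is stable under $\ad h(b)$ for $b\in\Gamma$. This derivation kills $\cC'$ and sends $h(k)$ to $2t^{k+b}K(b)$. Its $q$-th power therefore kills $U_{q-1}(\ft)$, and
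\[
(\ad h(b))^qQ=(q!)^2\,2^q\prod_{i=1}^qt^{k_i+b}K(b).
\]
Thus, for fixed $b\in\Gamma$, any product of $q$ elements $t^kK(b)$ with $k\in\Gamma$ kills $T$. Let $b$ run through a basis of $\Gamma$. Since $\cC'$ is abelian, any product of $(n+1)q$ elements of $\cC'$ kills $T$. Hence $\cC'$ kills some non-zero vector of $T$. By \eqref{E:b3}, $\cC'$ is an ideal of $\fH_\ell$, so its invariants in $T$ form a submodule. They are all of $T$ by Proposition \ref{P:hw}.
\end{proof}

\subsection{Nullity 2}

\begin{ppsn}\label{P:top}
Let $n=1$ and $\ell(k)=k_0$. Then $T\cong A_{\psi,a}$ for some $a\in\CC$ and some $\psi\in(\fH')^*$ vanishing on $K_1$ and on $[\fH',\fH']$.
\end{ppsn}

\begin{proof}
By Proposition \ref{P:center}, $K_1T=0$. The element $d_1$ gives $T$ a $\ZZ$-grading with finite-dimensional components, and $T$ has no graded $\fH'$-submodule other than $0$ and $T$. So a homogeneous operator on $T$ which commutes with $\fH'$ is zero or bijective.

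\smallskip
\noindent\textbf{Claim.} The elements of $\fH'$ commute on $T$.

By \eqref{E:b1}--\eqref{E:b4}, the only bracket of spanning elements of $\fH'$ that may lie outside $\CC K_1$ is
\[
z=[t_1^id_0,t_1^jd_0]=\phi(t_1^id_0,t_1^jd_0)\in\CC\,t_1^{i+j}K_0,\qquad i+j\neq0 .
\]
It follows that $[\fH',z]\subseteq\CC K_1$, so $z$ commutes with $\fH'$ on $T$. If $z$ is non-zero on $T$, it is bijective and of degree $i+j$. Then $T/(z-1)T$ is an $\fH'$-module whose dimension is the sum of the dimensions of $|i+j|$ consecutive components of $T$. This number is finite and non-zero. But the commutator $z$ acts on the quotient as the identity, which is impossible by taking traces. This proves the claim.

\smallskip
The image $R$ of $U(\fH')$ in $\operatorname{End}T$ is thus a commutative graded algebra whose non-zero homogeneous elements are bijective. Choose $0\neq v\in T$ with $d_1v=av$. Then $y\mapsto yv$ is a graded bijection $R\to T$. If $y\in R$ is non-zero and homogeneous, then $v\in yT=yRv$, so $y$ is invertible in $R$. In particular $R_0$ is a finite field extension of $\CC$, so $R_0=\CC$. Hence $R=\CC$, or $R=\CC[y^{\pm1}]$ with $y$ of least positive degree $m$. Let $\psi$ be the composite $\fH'\to R\to\CC$, where the second map is the algebra homomorphism with $y\mapsto1$. Then $y^iv\mapsto t_1^{im}$ (or $v\mapsto1$ if $R=\CC$) is an isomorphism $T\to A_{\psi,a}$.
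\end{proof}

\section{Main results}\label{S:main}

We now assemble the preceding propositions, beginning with the statement for arbitrary nullity.

\begin{thm}\label{T:main}
Let $E$ be an untwisted fgc EALA or a toroidal Lie algebra of nullity $n+1\geqslant1$, and let $V$ be an irreducible quasi-finite $E$-module with $E_cV\neq0$.
\begin{enumerate}
\item $V$ is either integrable of level zero or of highest weight type, and not both.
\item If $V$ is integrable of level zero, then $V$ is uniformly bounded and $\cC V=0$. The space $T=\{v\in V\mid(\fn^+\otimes A)v=0\}$ is an irreducible uniformly bounded module over $\fH_0/\cC=(\fh\otimes A)\oplus\cD$, and $V$ is the highest weight module $V(0,T)$.
\item If $V$ is of highest weight type, then $V\cong V(\ell,T)$ for a surjective $\ell:\Lambda\to\ZZ$ and an irreducible uniformly bounded $\fH_\ell$-module $T$, on which $t^kK(b)$ acts trivially for all $k,b\in\ker\ell$.
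\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $N=\Lambda$. By Proposition \ref{P:dich}(1), $V$ is uniformly bounded and integrable of level zero. It is not of highest weight type, since $\ell$ is bounded above on the support of $V(\ell,T)$. Apply Propositions \ref{P:hw} and \ref{P:center} with $\ell=0$. They give $V\cong V(0,T)$ and $\cC T=0$. As $\cC$ is an ideal of $E$ and $V$ is irreducible, $\cC V=0$.

Suppose that $N\neq\Lambda$. By Proposition \ref{P:dich}(2), $V$ is not integrable of level zero. Propositions \ref{P:hw} and \ref{P:center}, applied to the form $\ell$ found there, show that $V$ is of highest weight type and is as described in (3).
\end{proof}

The next statement is \cite[Theorem 11.3]{P1}.

\begin{thm}\label{T:two}
Let $E$ be an untwisted fgc EALA or a toroidal Lie algebra of nullity $2$, and let $V$ be an irreducible quasi-finite $E$-module with $E_cV\neq0$.
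\begin{enumerate}
\item $V$ is integrable of level zero or of highest weight type.
\item In the first case $\cC V=0$, and $V$ is the irreducible highest weight module induced from an irreducible uniformly bounded module over $(\fh\otimes\CC[t_0^{\pm1},t_1^{\pm1}])\oplus\cD$.
\item In the second case $V\cong V(\psi,a)^B$ for some $\psi\in(\fH')^*$ with $\psi(K_1)=0$, some $a\in\CC$ and some $B\in GL(2,\ZZ)$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are contained in Theorem \ref{T:main}. For (3), twist so that the form in Theorem \ref{T:main}(3) becomes $\ell(k)=k_0$, and apply Proposition \ref{P:top}.
\end{proof}

In nullity $1$, write $E=(\fg\otimes\CC[t^{\pm1}])\oplus\CC K\oplus\CC d$ and $H=\fh\oplus\CC K\oplus\CC d$. Let $V(\nu)$ be the irreducible module of highest weight $\nu\in H^*$. A \emph{loop module} is a space $W_1\otimes\cdots\otimes W_s\otimes\CC[t^{\pm1}]$, where the $W_i$ are finite-dimensional irreducible $\fg$-modules. On it $K$ acts as $0$, $d$ acts as $\beta+t\,d/dt$, and $x(k)$ acts as $\sum_ia_i^k\,x^{(i)}\otimes t^k$. Here $\beta\in\CC$, the $a_i$ are distinct non-zero scalars, and $x^{(i)}$ is the action of $x$ on $W_i$. By \cite{C,CP}, every irreducible integrable $E$-module of level zero with finite-dimensional $H$-weight spaces is an irreducible summand of a loop module. We recover \cite[Theorem 11.1]{P1}.

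\begin{thm}\label{T:one}
An irreducible quasi-finite module $V$ over an untwisted affine Kac--Moody algebra is isomorphic to an irreducible summand of a loop module, to $V(\nu)$, or to the graded dual $V(\nu)^*$, where $\nu|_\fh$ is dominant integral.
\end{thm}

\begin{proof}
If $E_cV=0$, then $V$ is one-dimensional and equals $V(\nu)$ with $\nu|_\fh=0$. If $V$ is integrable of level zero, the result just quoted applies. Otherwise, by Proposition \ref{P:dich}, $\supp V\subseteq\ZZ$ is bounded above or below. If it is bounded above, apply Proposition \ref{P:hw} with $\ell(k)=k$. Then $\fH_\ell=H$, so $T$ is one-dimensional and $V\cong V(\nu)$ with $\nu|_\fh=\lambda$. If it is bounded below, apply the same argument to the graded dual of $V$.
\end{proof}

Finally we describe the support of a module of highest weight type.

\begin{thm}\label{T:ghw}
Let $V\cong V(\ell,T)$ be as in Theorem \ref{T:main}(3), and let $p=\max\ell(\supp V)$.
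\begin{enumerate}
\item For $0\neq v\in V$, we have $(E_c)_kv=0$ whenever $\ell(k)$ is sufficiently large, and $\fg(k)v\neq0$ whenever $\ell(k)<0$.
\item $\{r\mid\ell(r)<p\}\subseteq\supp V\subseteq\{r\mid\ell(r)\leqslant p\}$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion of (1) holds because $\ell$ is bounded above on $\supp V$. Suppose that $k\in S(v)$ and $\ell(k)<0$. For any $b\in\Lambda$ and large $j$ we have $b-jk\in S(v)$, so $b\in S(v)$ by Lemma \ref{L:S}. This contradicts (F3), and proves (1). Applying (1) to a non-zero $v\in V_s$ with $\ell(s)=p$ gives (2).
\end{proof}

\begin{rmk}\label{R:ghw}
Theorems \ref{T:main} and \ref{T:ghw} contain \cite[Theorem 11.5]{P1}. A non-zero vector $v$ is called a \emph{restricted GHW vector} if $(E_c)_kv=0$ whenever all coordinates of $k$ are sufficiently large. A module of highest weight type has such vectors after a twist making every $\ell(\epsilon_i)$ positive. It remains to check the properties listed in \cite[Lemma 9.10]{P1}.

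Suppose that $V$ has a restricted GHW vector. Then $(1,\ldots,1)\in P$, so $N\neq\Lambda$ and $V$ is of highest weight type. Theorem \ref{T:ghw}(1) forces $\ell(\epsilon_i)\geqslant0$ for all $i$, so $\ell(k)\geqslant\min_ik_i$ on $\ZZ_+^{n+1}$. By Theorem \ref{T:ghw}, every non-zero $v$ is then a restricted GHW vector. Moreover, if all coordinates of $k$ are positive, then $(E_c)_{-k}v\neq0$, and each set $\{j\in\ZZ\mid r+jk\in\supp V\}$ is a half-line $(-\infty,j_0]$. These are parts (1)--(3) of that lemma.

Part (4) concerns a suitably chosen basis and weight. Take a basis with every $\ell(\epsilon_i)>0$, and take $s\in\supp V$ with $\ell(s)=p$. For $0\neq k\in\ZZ_+^{n+1}$ we have $\ell(k)>0$. Theorem \ref{T:ghw}(2) then shows that $s+k\notin\supp V$, that $s-k\in\supp V$, that $r\notin\supp V$ implies $r+k\notin\supp V$, and that each set $\{j\in\ZZ\mid r+jk\in\supp V\}$ is a half-line $(-\infty,j_0]$. These are its four assertions.
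\end{rmk}

\end{document}
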